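\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nle}{\trianglelefteq}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Idempotent Semigroups and Collapsibility]{Idempotent Semigroups, Free Contractibility, and Collapsibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izhakian and Shustin asked whether every contractible space carries the structure of an idempotent semigroup with a nonempty center. We determine the spaces that do. A connected, locally connected, closed subset of $\R^N$ carries a continuous structure of this kind if and only if it is freely contractible in the sense of Isbell. A compact connected polyhedron carries a piecewise linear one if and only if it is collapsible, and if and only if it is piecewise linearly homeomorphic to a tropical algebraic set closed under coordinate-wise maximum. In particular, a finite connected two-complex carries a topological semilattice exactly when it is collapsible. In contrast with the case of curves, there is a contractible tropical surface which carries no idempotent semigroup with a nonempty center.
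\end{abstract}

\maketitle

\section{Introduction}

The tropical addition $a\oplus b=\max\{a,b\}$ makes the real line a \emph{semilattice}, that is, a commutative idempotent semigroup. Every subset of $\R^n$ closed under coordinate-wise $\oplus$ is again a semilattice. Tropical algebraic sets (finite rational polyhedral complexes) with this property are called \emph{additive}.

Izhakian and Shustin \cite{IS} studied which tropical sets carry an idempotent semigroup structure. They proved that a connected idempotent topological semigroup with a nonempty center is contractible, provided that it has the homotopy type of a CW-complex. They also proved the converse for one-dimensional complexes, so that the tropical curves carrying such a structure are exactly the rational ones. In \cite[Section 2]{IS} they asked whether the converse holds for all contractible spaces.

This is an instance of Wallace's problem \cite{Wa} of deciding which spaces admit which algebraic structures; see \cite{Ta2} for a survey. For semilattices, the vanishing of homotopy groups goes back to Brown \cite{Br} and Taylor \cite{Ta1}. Lawson and Madison \cite{LM} found local cohomological obstructions, and Lawson and Williams \cite{LW} constructed semilattices on certain Peano continua. Van de Vel \cite{vdV} constructed median operations, and hence semilattices, on all collapsible polyhedra, and proved a converse for medians compatible with a cubical structure. To our knowledge, no condition was known to be both necessary and sufficient, even for two-dimensional complexes.

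In this paper we find such conditions, for continuous and for piecewise linear (PL) operations. Following Isbell \cite{Is}, call a space \emph{freely contractible} if it has a contraction $r_t$ with $r_s\circ r_t=r_{\max\{s,t\}}$. The freely contractible continua are the arc-smooth continua of \cite{FGL}, where some classes of semigroups appear as examples. We prove that \emph{a connected, locally connected, closed subset of $\R^N$ carries an idempotent semigroup with a nonempty center if and only if it is freely contractible} (Theorem \ref{top}). This covers all connected tropical algebraic sets, all connected manifolds, and all finite-dimensional Peano continua. The main ingredient is a rigidity property, deduced from the Borsuk--Ulam theorem: an increasing path in such a semigroup is determined by its initial point and its image in the maximal commutative quotient (Lemma \ref{unique}).

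We then prove that a compact connected PL idempotent semigroup collapses onto each of its nonempty polyhedral ideals (Theorem \ref{ideal}). It follows that \emph{a compact connected polyhedron carries a PL idempotent semigroup with a nonempty center if and only if it is collapsible}, and that, up to PL homeomorphism, these polyhedra are exactly the compact connected additive tropical sets (Theorem \ref{pl}). As applications, we treat two-complexes (Corollary \ref{two}), tropical surfaces (Theorem \ref{surface}), and manifolds (Corollary \ref{mfd}).

\section{Rising paths in idempotent semigroups}\label{sec2}

\subsection{Two orders}
A \emph{band} is a topological space $B$ with a continuous associative multiplication such that $xx=x$ for all $x$. Its connected components are subbands \cite[Lemma 2.1]{IS}. Write
$$x\preceq y\ \Longleftrightarrow\ yxy=y,\qquad\qquad x\nle y\ \Longleftrightarrow\ xy=yx=y,$$
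and write $x\sim y$ if $x\preceq y\preceq x$. All three relations are closed. As in \cite{IS}, the orders are directed so that a product is greater than its factors.

By the structure theorem for bands \cite{Mc}, the relation $\preceq$ is a preorder, and
\begin{equation}\label{band}
xy\preceq z\ \Longleftrightarrow\ x\preceq z\text{ and }y\preceq z,\qquad\qquad x\sim y\sim z\ \Longrightarrow\ xyz=xz.
\end{equation}
The relation $\nle$ is a partial order contained in $\preceq$, and
\begin{equation}\label{order}
x\nle y,\ x\sim y\ \Longrightarrow\ x=y;\qquad x\nle xyx;\qquad y\nle z\ \Longrightarrow\ xyx\nle xzx.
\end{equation}
For the last implication, note that $(xyx)(xzx)=xyxyzx=xyzx=xzx$, and symmetrically on the other side.

An \emph{ideal} is a subset $J$ with $BJ\cup JB\subset J$. Equivalently, $x\in J$ and $x\preceq y$ imply $y\in J$.

Throughout Sections \ref{sec2} and \ref{sec3}, \emph{$B$ is a band whose underlying space is a closed, locally connected subset of $\R^N$}. Every finite-dimensional, locally compact, separable metrizable space embeds as a closed subset of some $\R^N$. The connected open subsets of $B$ are path-connected. We denote the maximum norm on $\R^N$ by $|\cdot|$.

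\subsection{Homomorphisms to the tropical line}
The next two lemmas extend to bands the results of Lawson \cite{La} on semilattices. The proof of the second follows his Urysohn-type construction.

\begin{lemma}\label{bound}
Let $A\subset B$ be nonempty, bounded, and path-connected. Then some product $w$ of $N+1$ points of $\overline A$ satisfies $x\preceq w$ for all $x\in A$.
\end{lemma}

\begin{proof}
Fix $a\in A$, and let $E$ be the set of products $ax_1\cdots x_N$ with $x_i\in A$. We claim that any $x_0,\dots,x_N\in A$ have a common $\preceq$-upper bound in $E$. Choose paths $\gamma_i:[0,1]\to A$ from $x_i$ to $a$, and put
$$F(t_0,\dots,t_N)=a\,\gamma_0(t_0)\cdots\gamma_N(t_N)\in\R^N.$$
For $v$ in the $N$-sphere $\partial[-1,1]^{N+1}$, let $v^+$ have the coordinates $\max\{v_i,0\}$. The Borsuk--Ulam theorem gives $v$ with $F(v^+)=F((-v)^+)$; call this element $y$. For each $i$, one of the vectors $v^+$, $(-v)^+$ has $i$-th coordinate $0$, so $x_i\preceq y$. One of the two vectors has a coordinate equal to $1$, so $y$ is equivalent to an element of $E$. This proves the claim.

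Since $a$ lies below all elements of $E$, the claim and \eqref{band} show, by induction, that every finite subset of $A$ has an upper bound in $E$. As $\overline E$ is compact, $A$ has an upper bound in $\overline E$.
\end{proof}

Equip the cube $Q=\prod_{i\ge1}[0,2^{-i}]$ with the coordinate-wise order and operation $\oplus$, and with the supremum norm $\|\cdot\|$.

\begin{lemma}\label{pi}
There is a continuous homomorphism $\pi:B\to(Q,\oplus)$ such that $x\preceq y$ if and only if $\pi(x)\le\pi(y)$.
\end{lemma}

\begin{proof}
Write $x\ll y$ if $x'\preceq y$ for all $x'$ in a neighborhood of $x$. By Lemma \ref{bound}, there are points $w$ arbitrarily close to $x$ with $x\ll w$. Since $\{z:z\ll y\}$ is open, $x\ll y$ implies $x\ll w\ll y$ for some $w$.

Suppose that $x\not\preceq y$. Put $w_0=y$, and choose $w_1$ with $y\ll w_1$ so close to $y$ that $x\not\preceq w_1$. Repeated interpolation gives points $w_r$, indexed by the dyadic numbers in $[0,1]$, with $w_r\ll w_s$ for $r<s$. Put
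$$\varphi(z)=\inf\big(\{r:z\preceq w_r\}\cup\{1\}\big).$$
By \eqref{band}, $\varphi$ is a homomorphism to $([0,1],\oplus)$, and $\varphi(x)=1$, $\varphi(y)=0$. It is lower semicontinuous because $\preceq$ is closed. If $z\preceq w_r$ and $r<s$, then for $z'$ near $z$ the point $w_rz'w_r$ is near $w_r$, whence $z'\preceq w_rz'w_r\preceq w_s$. Thus $\varphi$ is also upper semicontinuous.

The open sets $\{(x,y):\varphi(x)>\varphi(y)\}$ so obtained cover the complement of $\preceq$. Countably many of them, given by $\varphi_1,\varphi_2,\dots$, suffice, and we take $\pi=(2^{-i}\varphi_i)_i$. (If the complement is empty, take $\pi=0$.)
\end{proof}

We fix such a homomorphism $\pi$.

\begin{lemma}\label{trap}
For every compact $C\subset B$ and $\eta>0$ there is $\delta=\delta(C,\eta)>0$ with the following property. If a path $\beta$ starts at $x\in C$ and satisfies $x\nle\beta(t)$ and $\|\pi\beta(t)-\pi(x)\|\le\delta$ for all $t$, then $|\beta(t)-x|<\eta$ for all $t$.
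\end{lemma}

\begin{proof}
The set of pairs $(x,y)\in C\times B$ with $x\nle y$ and $|x-y|=\eta$ is compact. By \eqref{order}, the function $\|\pi(x)-\pi(y)\|$ is positive on it. Take $\delta$ smaller than all its values.
\end{proof}

\subsection{Rising paths}
A continuous path $\sigma$ in $B$ is \emph{rising} if $\sigma(s)\nle\sigma(t)$ for $s\le t$. By \eqref{order}, the path $x\sigma x$ is then rising for every $x\in B$. In the next proof, sign functions are parametrized by a sphere, as in the Hobby--Rice theorem \cite{HR}.

\begin{lemma}\label{unique}
Let $\sigma^+,\sigma^-$ be rising paths with the same initial point, such that $\sigma^+(t)\sim\sigma^-(t)$ for all $t$. Then $\sigma^+=\sigma^-$.
\end{lemma}

\begin{proof}
It suffices to treat paths on $[0,1]$ and to show that $\sigma^-(1)$ equals $z:=\sigma^+(1)$. We first note a deletion rule:
\begin{equation}\label{delete}
p\sim q\sim\sigma^+(s),\quad s\le t\qquad\Longrightarrow\qquad pq\,\sigma^\pm(t)=p\,\sigma^\pm(t).
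\end{equation}
Indeed, $\sigma^\pm(t)=\sigma^\pm(s)\sigma^\pm(t)$, and $pq\,\sigma^\pm(s)=p\,\sigma^\pm(s)$ by \eqref{band}.

Let $n=N+1$. For $v\in\R^n$ with $\sum|v_i|=1$, put $s_i=|v_1|+\dots+|v_i|$, let $\epsilon_i$ be the sign of $v_i$, and define
$$F(v)=\sigma^{\epsilon_1}(s_1)\cdots\sigma^{\epsilon_n}(s_n)\,z.$$
If $v_i=0$, the choice of $\epsilon_i$ is immaterial: for $i=1$ because $\sigma^+(0)=\sigma^-(0)$, and for $i>1$ because \eqref{delete} deletes the $i$-th factor. Hence $F$ is a continuous map from an $N$-sphere to $\R^N$, and $F(v)=F(-v)$ for some $v$.

Fix this $v$, and for $\theta\in\{\pm\}^n$ put $W(\theta)=\sigma^{\theta_1}(s_1)\cdots\sigma^{\theta_n}(s_n)z$. Multiply the equality $W(\epsilon)=W(-\epsilon)$ on the left by $\sigma^{\theta_1}(s_1)\cdots\sigma^{\theta_k}(s_k)$. By \eqref{delete}, we obtain
\begin{equation}\label{flip}
W(\theta_1,\dots,\theta_k,\epsilon_{k+1},\dots,\epsilon_n)=W(\theta_1,\dots,\theta_k,-\epsilon_{k+1},\dots,-\epsilon_n)
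\end{equation}
for all $0\le k<n$ and all $\theta_1,\dots,\theta_k$. If $W$ depends only on its first $k+1$ arguments, then \eqref{flip} shows that it depends only on the first $k$. By descending induction, $W$ is constant.

Comparing the two constant sign vectors, we get $\sigma^-(1)z=z$. The same argument for the opposite multiplication gives $z\sigma^-(1)=z$. Thus $\sigma^-(1)\nle z$, and $\sigma^-(1)=z$ by \eqref{order}.
\end{proof}

The existence of rising paths is in the spirit of Koch's arc theorem \cite{Ko}.

\begin{lemma}\label{env}
For every path $\gamma$ in $B$, defined on $[0,T]$ or $[0,\infty)$, there is a unique rising path $\sigma$ with $\sigma(0)=\gamma(0)$ and $\pi\sigma(t)=\sup_{s\le t}\pi\gamma(s)$.
\end{lemma}

We call $\sigma$ the \emph{envelope} of $\gamma$.

\begin{proof}
Uniqueness follows from Lemma \ref{unique}, so we may work on $[0,T]$. Let $\delta=\delta(\gamma([0,T]),1)$, and suppose first that the image of $\pi\gamma$ has diameter at most $\delta$.

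For a finite set $E=\{0=t_0<\dots<t_m\}\subset[0,T]$, put $y_0=\gamma(0)$ and $y_j=y_{j-1}\gamma(t_j)y_{j-1}$. Then $y_0\nle\dots\nle y_m$. Replacing all $t_i$ by $\lambda t_i$, $0\le\lambda\le1$, gives a path from $y_0$ to $y_j$ to which Lemma \ref{trap} applies. Hence $|y_j-y_0|\le1$. Put $\sigma_E(t)=y_j$, where $j$ is the largest index with $t_j\le t$.

By Tychonoff's theorem, the net $(\sigma_E)$, directed by inclusion, has a pointwise cluster point $\sigma$. It is $\nle$-increasing, starts at $\gamma(0)$, and has the required projection $\pi\sigma$, which is continuous. Any limit point of $\sigma(s)$ as $s\to t$ is therefore both equivalent and $\nle$-comparable to $\sigma(t)$, so it equals $\sigma(t)$. Thus $\sigma$ is continuous.

In general, divide $[0,T]$ into intervals $[t_i,t_{i+1}]$ on which the first case applies, with envelopes $\sigma_i$. Define successively $\sigma(t)=\sigma(t_i)\sigma_i(t)\sigma(t_i)$ on $[t_i,t_{i+1}]$.
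\end{proof}

\section{Free contractibility of idempotent semigroups}\label{sec3}

\subsection{A semiflow}
We let every point rise as fast as a suitable speed limit allows.

\begin{proposition}\label{flow}
Let $B$ be connected. There is a continuous map $[0,\infty)\times B\to B$, $(t,x)\mapsto H_t(x)$, such that:
\begin{enumerate}
\item[(i)] $t\mapsto H_t(x)$ is a rising path starting at $x$, and $H_{s+t}=H_t\circ H_s$;
\item[(ii)] the function $D(x,y)=\min\{t:y\preceq H_t(x)\}$ is finite and continuous, and $D(x,z)\le D(x,y)+D(y,z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For compact $B$ one could use the speed limit ``$\pi\sigma$ is $1$-Lipschitz''. The sets $S_k$ below serve to prevent escape to infinity in the general case.

{\it Step 1}. We may assume that $0\in B$. For $k\ge1$, let $C_k=\{x\in B:|x|\le k\}$, and let $S_k$ be the closed subsemigroup of $Q$ generated by $\pi(C_k)$. We claim that $S_k\subset\pi(L_k)$ for some compact $L_k\subset B$.

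Cover $C_k$ by path-connected open sets $U_1,\dots,U_r\subset C_{k+1}$ whose $\pi$-images have diameter at most $\delta(C_{k+1},1)$. Given $y_1,\dots,y_m\in U_i$, join $y_1$ to each $y_j$ in $U_i$. This gives a path from $y_1$ to $y_1y_2\cdots y_my_1$, and by Lemma \ref{trap} the latter point lies in $C_{k+2}$. Consequently, every product of points of $C_k$ is equivalent to a product of at most $r$ points of $C_{k+2}$. These products form the required compact set $L_k$.

{\it Step 2}. Put $S_0=\emptyset$, and choose $1=\eps_0\ge\eps_1\ge\dots>0$ with $k\eps_k\le\delta(L_k,1)$ for $k\ge1$. Call a rising path $\sigma:[0,\infty)\to B$, with projection $p=\pi\sigma$, \emph{admissible} if for all $k\ge0$ and $s\le t$ there is $a\in S_k\cup\{0\}$ such that
\begin{equation}\label{adm}
a\le p(t)\qquad\text{and}\qquad\|p(t)-(p(s)\oplus a)\|\le\eps_k(t-s).
\end{equation}
For $k=0$ this says that $p$ is $1$-Lipschitz. Constant paths are admissible. Admissibility is preserved by forward time shifts and, since $S_k$ is compact, by locally uniform limits.

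If $a$ and $a'$ serve in \eqref{adm} for two adjacent intervals, then $a\oplus a'$ serves for their union. So we may follow one admissible path up to some time and continue along another. Likewise, if $p$ and $p'$ satisfy \eqref{adm}, so does $p\oplus p'$. Hence, for admissible $\sigma,\sigma'$ and for $y\in B$, both $y\sigma y$ and the envelope of $t\mapsto\sigma(t)\sigma'(t)$ are admissible.

{\it Step 3}. We show that the admissible paths starting in a given compact set form a compact family for locally uniform convergence.

Let $\sigma$ be admissible, with $\sigma(0)\in C_k$, and let $t\le k$. Take $a$ as in \eqref{adm} with $s=0$. Then $p(0)\oplus a=\pi(y)$ for some $y\in L_k$. The path $s\mapsto y\sigma(s)y$, $s\le t$, starts at $y$, and its projection lies between $\pi(y)$ and $p(t)$, hence within $k\eps_k$ of $\pi(y)$. By Lemma \ref{trap}, its endpoint lies in the compact set $L=\{z\in B:\dist(z,L_k)\le1\}$. This endpoint is equivalent to $\sigma(t)$.

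Now put $t_i=i\,\delta(L,1)$, and for $t_i\le k$ choose $z_i\in L$ with $z_i\sim\sigma(t_i)$. For $t\in[t_i,t_{i+1}]$, Lemma \ref{trap} gives $|z_i\sigma(t)z_i-z_i|\le1$. Since $\sigma(t)=\sigma(t_i)\sigma(t)\sigma(t_i)$ and $\sigma(t_i)z_i\sigma(t_i)=\sigma(t_i)$, we have
$$\sigma(t)=\sigma(t_i)\,\big(z_i\sigma(t)z_i\big)\,\sigma(t_i).$$
By induction on $i$, the set $\sigma([0,k])$ lies in a compact set depending only on $k$. As $p$ is $1$-Lipschitz, Lemma \ref{trap} gives equicontinuity on $[0,k]$. This holds for all large $k$, and the Arzel\`a--Ascoli theorem applies.

{\it Step 4}. By Steps 2 and 3, the projections of the admissible paths starting at $x$ form a compact set closed under $\oplus$. This set has a greatest element, which by Lemma \ref{unique} is the projection of exactly one admissible path starting at $x$. Denote that path by $t\mapsto H_t(x)$.

For fixed $s$, shifting time gives $H_{s+t}(x)\preceq H_t(H_s(x))$, and concatenation gives the reverse inequality. By Lemma \ref{unique}, equality holds. This proves (i). If $x\preceq y$, then $yH_t(x)y$ is an admissible path starting at $y$, so
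\begin{equation}\label{mono}
x\preceq y\quad\Longrightarrow\quad H_t(x)\preceq H_t(y).
\end{equation}
The triangle inequality for $D$ follows from (i) and \eqref{mono}.

{\it Step 5}. Let $\gamma$ be a path from $x$ to $y$ in some $C_k$, and let $\sigma$ be its envelope. Then $p=\pi\sigma$ takes values in $S_k$. By \eqref{order}, $\sigma$ is constant on any interval on which the sum of the coordinates of $p$ is constant. We may therefore reparametrize $\sigma$ so that this sum grows at the rate $\eps_k$, and then extend $\sigma$ by a constant. The resulting path is admissible: in \eqref{adm}, take $a=0$ for indices less than $k$, and $a=p(t)$ for the others. Hence
$$D(x,y)\le\eps_k^{-1}\sum_{i\ge1}\osc(\pi_i\gamma),$$
where $\osc$ denotes the difference between the maximum and the minimum. The $i$-th term is at most $2^{-i}$. So $D$ is finite, and, by local path-connectedness, $D(x_n,x)$ and $D(x,x_n)$ tend to $0$ whenever $x_n\to x$. Together with the triangle inequality, this proves (ii).

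Finally, let $x_n\to x$, and let $\sigma$ be a locally uniform limit of a subsequence of the paths $t\mapsto H_t(x_n)$. It is admissible and starts at $x$, so $\sigma(t)\preceq H_t(x)$. By \eqref{mono}, we have $H_t(x)\preceq H_{t+D(x_n,x)}(x_n)$, which in the limit gives $H_t(x)\preceq\sigma(t)$. By Lemma \ref{unique}, $\sigma(t)=H_t(x)$. In view of Step 3, this proves that $H$ is continuous.
\end{proof}

\subsection{Free contractions}
A \emph{free deformation retraction} of $X$ onto $Y$ is a homotopy $r_t:X\to X$, $0\le t\le1$, such that
$$r_0=\mathrm{id},\qquad r_s\circ r_t=r_{\max\{s,t\}},\qquad r_1(X)=Y.$$
Each $r_t$ then fixes $Y$ pointwise. The parameter may equally well run over any closed interval, such as $[0,\infty]$, in either direction. The concatenation of free deformation retractions of $X$ onto $Y$ and of $Y$ onto $Z$ is again free. A \emph{free contraction} is a free deformation retraction onto a point.

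\begin{theorem}\label{top}
Let $X$ be a connected, locally connected, closed subset of $\R^N$.
\begin{enumerate}
\item[(i)] Every band on $X$ has a free deformation retraction onto each of its nonempty closed ideals.
\item[(ii)] $X$ carries a band with a nonempty center if and only if it is freely contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1}. Let $J$ be a nonempty closed ideal of a band on $X$, and take $H$ and $D$ from Proposition \ref{flow}. The function
$$f(x)=\min\{t:H_t(x)\in J\}=\inf_{y\in J}D(x,y)$$
is continuous, since $f(x)\le D(x,x')+f(x')$. It satisfies $f(H_t(x))=\max\{f(x)-t,0\}$. Hence the maps $x\mapsto H_{\max\{f(x)-s,0\}}(x)$, with $s$ running from $\infty$ to $0$, form a free deformation retraction onto $J$. This proves (i).

{\it Step 2}. Suppose that $u$ is a central element. By (i), it suffices to construct a free contraction of the closed ideal $M=\{x:u\preceq x\}$. For $x\in M$ we have $x=xux=ux=xu$. Put $e_t=H_t(u)$ and $g(x)=D(u,x)$. By \eqref{band}, $g(xy)=g(x)\oplus g(y)$, and clearly $g(e_t)\le t$. Therefore the maps
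$$r_t(x)=e_{\min\{t,g(x)\}}\;x\;e_{\min\{t,g(x)\}},\qquad x\in M,\quad 0\le t\le\infty,$$
preserve $g$. Since the path $e_t$ is rising, they form a free deformation retraction. We have $r_\infty(x)=e_{g(x)}$, because $x\preceq e_{g(x)}$.

By \eqref{order}, the path $e$ is constant on $[g(e_t),t]$. Hence $r_\infty(M)=\{e_t:t\ge0\}$, and the continuous map $x\mapsto e_{\min\{s,g(x)\}}$ sends $e_t$ to $e_{\min\{s,t\}}$. As $s$ runs from $\infty$ to $0$, these maps contract $r_\infty(M)$ freely to $u$.

{\it Step 3}. For the converse we multiply along arcs, an idea that goes back to Koch and McAuley \cite{KM}. Let $r_t$ be a free contraction of $X$ to a point $o$, and put $\Gamma(x)=\{r_t(x):0\le t\le1\}$. If $y=r_t(x)$, then $\Gamma(y)=\{r_s(x):s\ge t\}$. If moreover $x\in\Gamma(y)$, then $x=r_s(x)$ for some $s\ge t$, and applying $r_t$ gives $y=x$. Thus the compact sets $\Gamma(y)$, $y\in\Gamma(x)$, are nested and pairwise distinct.

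Take a dense sequence $q_i$ in $X$, and define the Whitney function
\begin{equation}\label{mu}
\mu(x)=\sum_{i\ge1}2^{-i}\,\osc_{z\in\Gamma(x)}\min\{1,|z-q_i|\}.
\end{equation}
It is continuous, $\mu(o)=0$, and $\Gamma(y)\subsetneq\Gamma(x)$ implies $\mu(y)<\mu(x)$. So $\mu$ maps $\Gamma(x)$ bijectively onto $[0,\mu(x)]$.

Define $xy$ to be the point of $\Gamma(x)$ at which $\mu$ equals $\min\{\mu(x),\mu(y)\}$. Then $xx=x$ and $xo=ox=o$. Both $(xy)z$ and $x(yz)$ are the point of $\Gamma(x)$ at which $\mu$ equals $\min\{\mu(x),\mu(y),\mu(z)\}$. Finally, let $x_n\to x$ and $y_n\to y$, and write $x_ny_n=r_{t_n}(x_n)$. Along any subsequence on which $t_n$ converges, $x_ny_n$ tends to a point of $\Gamma(x)$ with the same value of $\mu$ as $xy$, that is, to $xy$. So the multiplication is continuous.
\end{proof}

\section{Basic polyhedral topology}\label{sec4}

We recall the facts needed for the piecewise linear case; our general reference is \cite{RS}.

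\subsection{Semilinear sets}
A \emph{polyhedron} is a finite union of compact convex polytopes in some $\R^N$. A map of polyhedra is \emph{PL} if its graph is a polyhedron. Near each of its points, a polyhedron coincides with a cone having that point as its vertex.

A set is \emph{semilinear} if it is a finite Boolean combination of half-spaces, and a function is semilinear if its graph is. Semilinear sets are closed under projections, so any set defined from them by a first-order formula is semilinear. Compact semilinear sets are polyhedra. Given finitely many semilinear subsets of a polyhedron and one PL function on it, there is a triangulation in which the subsets are unions of open simplices and the function is simplicial.

\subsection{Collapses}
We write $P\searrow P'$, and say that $P$ \emph{collapses} onto $P'$, if $P'$ is obtained from some triangulation of $P$ by repeatedly removing a simplex together with a free facet. This relation is transitive and invariant under PL homeomorphisms. A polyhedron is \emph{collapsible} if it collapses onto a point. We use the following facts, of which the first two are standard.

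\begin{enumerate}
\item[(C1)] If $P\searrow P'$ and $R$ is a polyhedron with $R\cap P\subset P'$, then $P\cup R\searrow P'\cup R$.
\item[(C2)] If $f\ge0$ is a PL function on a polyhedron, then $\{f\le\eps\}\searrow\{f=0\}$ for all small $\eps>0$.
\item[(C3)] (Gorelov \cite[Theorem 1]{Go}.) If there is a PL free deformation retraction $P\times[0,1]\to P$ onto a subpolyhedron $P'$, then $P\searrow P'$.
\item[(C4)] (Van de Vel \cite{vdV}; in this form, Adiprasito and Funar \cite[Theorem 2]{AF}.) A collapsible polyhedron is PL homeomorphic to a finite CAT(0) cube complex. By \cite{AOS}, such a complex can be realized as a subset of a cube $[0,1]^n$ defined by conditions of the forms ``$x_i=1$ or $x_j=0$'' and ``$x_i=0$ or $x_j=0$''.
\end{enumerate}

When a function $\varphi$ is fixed, we write $P_c=P\cap\varphi^{-1}(c)$ and $P_{\ge c}=P\cap\varphi^{-1}[c,\infty)$.

\begin{lemma}\label{slab}
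Let $\varphi$ be a simplicial map from a triangulated polyhedron $P$ to a single edge $[a,b]$, and let $P'$ be a subcomplex. If $P_c\searrow P'_c$ for some $c\in(a,b)$, then $P\searrow P'\cup P_a\cup P_b$.
\end{lemma}

\begin{proof}
Choose $I=[a',b']\subset(a,b)$ with $a'<b'$. For a simplex $\Delta$ mapped onto $[a,b]$, the polytope $\Delta\cap\varphi^{-1}(I)$ is combinatorially isomorphic to $\Delta_c\times I$, compatibly with faces. Hence there is a cell-preserving PL homeomorphism $\varphi^{-1}(I)\cong P_c\times I$. Multiplying the given collapse by $I$, we get
$$P_c\times I\searrow(P'_c\times I)\cup(P_c\times\partial I).$$
It remains to remove the cells $\Delta\cap\varphi^{-1}[a,a']$ and $\Delta\cap\varphi^{-1}[b',b]$ with $\Delta\not\subset P'$. We collapse them, in order of decreasing dimension, from their free facets $\Delta_{a'}$ and $\Delta_{b'}$.
\end{proof}

\section{Piecewise linear idempotent semigroups}\label{sec5}

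A \emph{PL band} is a band on a polyhedron whose multiplication is PL. Section \ref{sec2} applies to such bands. The semiflow of Section \ref{sec3} has no reason to be PL, so we argue instead by induction on the dimension, slicing the band by PL homomorphisms to $(\R,\oplus)$.

\subsection{Piecewise linear paths and homomorphisms}

\begin{lemma}\label{plenv}
In a PL band $B$, the envelope $\sigma$ of a PL path $\gamma$ is PL.
\end{lemma}

\begin{proof}
The compact set $\Sigma=\{(z,t):z\sim\sigma(t)\}$ is a polyhedron, since $z\sim\sigma(t)$ means that $z$ is a least $\preceq$-upper bound of the points $\gamma(s)$, $s\le t$. It suffices to show that $\sigma$ is PL near a given time $t_0$. Translating, we assume that $t_0=0$ and that $\sigma(0)$ is the origin of $\R^N$.

The pairs $(z,t)\in\Sigma$ for which $z$ is $\nle$-comparable to $\sigma(0)$ form a polyhedron. By \eqref{order}, its only point with $t=0$ is the origin. Hence $|\sigma(t)|\le c|t|$ for some constant $c$. Near the origin, both $\Sigma$ and the relation $\nle$ coincide with cones. Thus there is $s>0$ such that, for every $\lambda\ge1$,
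$$\sigma_\lambda(t)=\lambda\,\sigma(t/\lambda),\qquad|t|\le s,$$
is a rising path with $\sigma_\lambda(t)\sim\sigma(t)$. (At an endpoint of the domain, only one sign of $t$ occurs.)

On $[0,s]$, Lemma \ref{unique} gives $\sigma_\lambda=\sigma$, so $\sigma$ is linear there. On $[-s,0]$, it gives $\sigma=x\sigma_\lambda x$, where $x=\sigma(-s)$. Choose $\eps_n\downarrow0$ such that $\sigma(-\eps_n)/\eps_n$ converges to a vector $v$. For $t<0$, take $\lambda=|t|/\eps_n$ and pass to the limit. We obtain $\sigma(t)=x\,(|t|v)\,x$, which is PL in $t$.
\end{proof}

\begin{lemma}\label{gauge}
For every point $a$ of a PL band $B$, there is a PL homomorphism $g_a:B\to([0,1],\oplus)$ with $g_a^{-1}(0)=\{x:x\preceq a\}$.
\end{lemma}

\begin{proof}
{\it Step 1}. Place $a$ at the origin, and choose a cube around it in which $B$ and the relation $\preceq$ coincide with cones. Let $A$ be the intersection of $B$ with a smaller cube, so small that the product map $A^{N+1}\to B$ is positively homogeneous and takes values in the first cube.

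By Lemma \ref{bound}, $A$ has an upper bound $w=x_0\cdots x_N$ with $x_i\in A$. For $t\in[0,1]$, the scalar multiple $tw=(tx_0)\cdots(tx_N)$ is an upper bound of $tA$. In particular, $sw\preceq tw$ for $s\le t$. Therefore
$$h(x)=\min\big(\{t\in[0,1]:x\preceq tw\}\cup\{1\}\big)$$
is a homomorphism with zero set $\{x:x\preceq a\}$. It is semilinear and lower semicontinuous. Since $h\le t$ on $tA$ and $\preceq$ is conical, we have
\begin{equation}\label{homog}
h(\lambda z)=\lambda h(z)\qquad\text{for }z\in\tfrac12A,\quad 0<\lambda\le1.
\end{equation}
Choose $\tau\in(0,1)$ with $\tau w\in\frac13A$, and put $g_a=\min\{h,\tau\}$. It remains to show that $g_a$ is continuous.

{\it Step 2}. Suppose that $g_a$ is discontinuous at $x$. The function $h$ is affine on the open simplices of some triangulation, and it is lower semicontinuous. Hence $h(x)<\tau$, and there is a linearly parametrized segment $y_\eps$ in $B$ with $y_0=x$ and $c:=\lim_{\eps\downarrow0}h(y_\eps)>h(x)$. For $h(x)\le\nu\le\min\{c,\tau\}$, put
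$$z(\nu,\eps)=(\nu w)\,y_\eps\,(\nu w).$$
Then $z(\nu,0)=\nu w$, and $h(z(\nu,\eps))=h(\nu w)\oplus h(y_\eps)\to c$ as $\eps\downarrow0$.

The map $z$ is PL, so it is affine on some triangle with an edge in the line $\eps=0$. On this triangle, $z(\nu,\eps)=\nu w+\eps v$ for a fixed vector $v$. Choose $\nu$ and $\lambda<1$ such that $(\nu,0)$ and $(\lambda\nu,0)$ are interior points of that edge. For small $\eps$ we have $z(\nu,\eps)\in\frac12A$ and $z(\lambda\nu,\lambda\eps)=\lambda z(\nu,\eps)$. By \eqref{homog}, in the limit $c=\lambda c$. This contradicts $c>0$.
\end{proof}

\subsection{Collapsing along a homomorphism}
For a connected PL band $C$, put
$$K(C)=\{x\in C:y\preceq x\text{ for all }y\in C\}.$$
This is a polyhedral ideal, nonempty by Lemma \ref{bound}, and it lies in every nonempty ideal of $C$. For an arbitrary PL band $B$, let $K(B)$ be the union of the sets $K(C)$ over the components $C$ of $B$.

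Given a polyhedral ideal $J\subset B$, possibly empty, call the pair $(B,J)$ \emph{good} if $B\searrow J\cup K(B)$. This holds if and only if $(C,J\cap C)$ is good for every component $C$. Call $B$ \emph{good} if $(B,J)$ is good for all $J$.

\begin{lemma}\label{fiber}
Let $J$ be a polyhedral ideal of a PL band $B$, and let $\varphi:B\to(\R,\oplus)$ be a PL homomorphism. If all the pairs $(B_c,J_c)$ are good, then so is $(B,J)$.
\end{lemma}

\begin{proof}
We may assume that $B$ is connected. If $\gamma$ is a path from $x$ to $y$, then $x\gamma$ followed by $\gamma y$ is another such path, which we call the \emph{modified path}. It lies in every ideal containing $x$ and $y$. In particular, the ideals $B_{\ge c}$ are connected.

{\it Step 1}. Put $W=\bigcup_cK(B_c)$. Take a triangulation for which $\varphi$ is simplicial. Two points of $B_c$ lie in the same component of $B_c$ if and only if they are joined by a chain of simplices whose consecutive intersections meet $B_c$. This is a semilinear condition, so $W$ is semilinear. Now choose the triangulation so that, in addition, $J$ and $W$ are unions of open simplices.

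Let $a<b$ be consecutive values of $\varphi$ at vertices. Our aim is to prove
\begin{equation}\label{step}
B_{\ge a}\cup J\searrow B_{\ge b}\cup J.
\end{equation}
Let $V$ be the closure of $W\cap\varphi^{-1}(a,b)$. It is a subcomplex, and $V_c=K(B_c)$ for $a<c<b$, because each $K(B_c)$ is closed.

{\it Step 2}. Let $C$ be a component of the subband $\varphi^{-1}[a,b)$. Every simplex over $[a,b]$ is the join of its faces over $a$ and $b$. So $C$ deformation retracts onto $C_a$ along segments on which $\varphi$ decreases. For $a\le c<b$, any two points of $C_c$ are therefore joined by a path in $C\cap\varphi^{-1}[a,c]$, and the modified path lies in $C_c$. Moreover, $C\ne C_a$, since otherwise $C$ would be a proper open and closed subset of $B_{\ge a}$. Thus, for each $c\in[a,b)$, the sets $C_c$ are nonempty and are exactly the components of $B_c$.

If $x\in K(C_c)$, $y\in C$, and $\varphi(y)\le c$, then $xy\in C_c$, so $y\preceq x$. It follows that $Y^\circ=\bigcup_{a\le c<b}K(C_c)$ is a subband.

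We claim that $Y^\circ=V\cap C$; only the level $a$ needs to be checked. The set $V\cap C_a$ is nonempty, since $V$ is a subcomplex meeting $C$. Any of its points $x$ is a limit of points $x_n\in Y^\circ$ with $\varphi(x_n)>a$. Each $y\in C_a$ satisfies $y\preceq x_n$, so $x\in K(C_a)$. Conversely, any $x'\in K(C_a)$ equals $x'xx'=\lim x'x_nx'$, and so lies in $V$. This proves the claim. In particular, $V_a=K(B_a)$.

{\it Step 3}. The closure $Y$ of $Y^\circ$ is a subcomplex and a PL band. Passing to limits, we see that
\begin{equation}\label{chain}
x,y\in Y,\quad\varphi(y)\le\varphi(x)\qquad\Longrightarrow\qquad y\preceq x.
\end{equation}
Take an edge of $Y$ over $[a,b]$, parametrized by $\varphi$, and let $\sigma:[a,b]\to Y$ be its envelope in $Y$. It is PL by Lemma \ref{plenv}. For $x\in Y$, put $r_t(x)=x\sigma(t)x$. By \eqref{order},
$$r_t(r_s(x))=(x\sigma(s)x)(x\sigma(t)x)(x\sigma(s)x)=r_{\max\{s,t\}}(x).$$
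By \eqref{chain}, $r_a$ is the identity and $r_b(Y)=Y_b$. Hence $Y\searrow Y_b$ by (C3).

If the subcomplex $J$ meets $C$, then it meets $C_a$. It then contains $K(C_a)$, and by \eqref{chain} it contains $Y$. Thus either $Y\subset J$, or $Y\cap J\subset Y_b$. The sets $Y$ arising from different components $C$ meet only in $B_b$, and their union is $V$.

{\it Step 4}. Using (C1) each time, we obtain
$$B_{\ge a}\cup J\ \searrow\ B_{\ge b}\cup J\cup V\cup B_a\ \searrow\ B_{\ge b}\cup J\cup V\ \searrow\ B_{\ge b}\cup J.$$
The first collapse comes from Lemma \ref{slab} and the goodness of $(B_c,J_c)$ for some $c\in(a,b)$. The second comes from the goodness of $(B_a,J_a)$, and the third from Step 3. This proves \eqref{step}.

Applying \eqref{step} successively, we get $B\searrow B_m\cup J$, where $m=\max\varphi$. The ideal $B_m$ is connected and $K(B_m)=K(B)$. Since $(B_m,J_m)$ is good, $B_m\cup J\searrow J\cup K(B)$.
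\end{proof}

\subsection{Collapsibility}

\begin{theorem}\label{ideal}
A connected PL band collapses onto each of its nonempty polyhedral ideals.
\end{theorem}

\begin{proof}
We show that every PL band $B$ is good, by induction on $\dim B$, starting with the empty band. Let $S=\pi(B)\subset Q$, with $\pi$ as in Lemma \ref{pi}. Call an open set $O\subset S$ \emph{good} if every PL subband of $B$ contained in $\pi^{-1}(O)$ is good. Let $\Omega$ be the union of the good open sets.

{\it Step 1}. We claim that a connected PL subband $C$ with $\pi(C\setminus K(C))\subset\Omega$ is good.

Let $I$ be a nonempty polyhedral ideal of $C$; we must show that $C\searrow I$. For $x\in C$ we have $\{yxy:y\in C\}=\{z\in C:x\preceq z\}$. Hence
$$f(x)=\max_{y\in C}\dist(yxy,I)$$
is a PL function on $C$ with zero set $I$, whose sublevel sets are ideals. By (C2), there is a polyhedral ideal $I'$ of $C$ which is a neighborhood of $I$ and collapses onto $I$.

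The open set $O_0=S\setminus\pi(\overline{C\setminus I'})$ contains the point $\pi(K(C))$, since $K(C)\subset I$ is a full equivalence class of $C$. So $O_0$ and the good open sets cover $\pi(C)$. Let $\delta$ be a Lebesgue number of this cover. The homomorphisms of Lemma \ref{gauge} separate inequivalent points. By compactness, finitely many of them, $g_1,\dots,g_m$, separate all pairs $x,y\in C$ with $\|\pi(x)-\pi(y)\|\ge\delta$.

Every fiber $F$ of $(g_1,\dots,g_m):C\to\R^m$ is then either good or contained in $I'$. In both cases $(F,F\cap I')$ is good. By Lemma \ref{fiber}, the same holds for the fibers of $(g_1,\dots,g_j)$, for $j=m-1,\dots,0$ in turn. Thus $C\searrow I'\searrow I$, as claimed.

{\it Step 2}. It now suffices to show that $\Omega=S$. Otherwise, the compact set $S\setminus\Omega$ has a minimal element $\pi(a)$; take one with the least sum of coordinates. Let $g=g_a$. All but finitely many fibers of a PL function on $B$ have dimension less than $\dim B$. Choose $\eta>0$ such that this holds for all $g^{-1}(c)$ with $0<c<\eta$.

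Let $B'$ be a PL subband contained in $\{g<\eta\}$. The fibers of $g|_{B'}$ over positive values are good by the induction hypothesis. Let $C$ be a component of the zero fiber. Then $\pi\le\pi(a)$ on $C$, and $\pi\ne\pi(a)$ on $C\setminus K(C)$. By minimality, $\pi(C\setminus K(C))\subset\Omega$, so $C$ is good by Step 1. By Lemma \ref{fiber}, $B'$ is good.

Hence $S\setminus\pi(\{g\ge\eta\})$ is a good open set. It contains $\pi(a)$, a contradiction.
\end{proof}

\begin{theorem}\label{pl}
For a compact connected polyhedron $P$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ carries a PL band with a nonempty center;
\item[(ii)] $P$ is collapsible;
\item[(iii)] $P$ is PL homeomorphic to an additive tropical set;
\item[(iv)] $P$ carries a PL semilattice.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $u$ be central. By Theorem \ref{ideal}, $P$ collapses onto $K=K(P)$. Let $e_t$, $0\le t\le1$, be the envelope of a PL path from $u$ to a point of $K$. It is PL by Lemma \ref{plenv}, and $e_1\in K$. For $x\in K$ we have $e_0xe_0=xux=x$ and $e_1xe_1=e_1$. Hence $r_t(x)=e_txe_t$ is a PL free contraction of $K$, and $K$ is collapsible by (C3). This gives (ii).

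Assume (ii). By (C4), $P$ is PL homeomorphic to a union $X$ of faces of $[0,1]^n$, defined by conditions which are preserved under coordinate-wise minimum. So $-X$ is closed under $\oplus$. Being a finite rational polyhedral complex, it is a tropical algebraic set \cite[Section 3.2]{IS}. This gives (iii).

The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) are immediate.
\end{proof}

\section{Tropical surfaces and manifolds}

In dimension two, the continuous and the piecewise linear problems have the same answer.

\begin{corollary}\label{two}
For a compact connected polyhedron $P$ of dimension two, the following are equivalent: $P$ carries a continuous band with a nonempty center; $P$ carries a continuous semilattice; $P$ is collapsible.
\end{corollary}

\begin{proof}
By a theorem of Isbell \cite{Is}, a freely contractible compact two-dimensional polyhedron is collapsible. Combine this with Theorems \ref{top} and \ref{pl}.
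\end{proof}

In particular, the dunce hat \cite{Ze}, which is contractible but not collapsible, gives a negative answer to the question in \cite{IS}. The balancing condition does not remove this obstruction.

\begin{theorem}\label{surface}
There is a contractible two-dimensional tropical variety which carries no continuous band with a nonempty center.
\end{theorem}

\begin{proof}
{\it Step 1}. Triangulate the dunce hat $Y$; every edge then lies in at least two triangles. Realize the vertices as the unit vectors of $\R^n$, and add one coordinate $z_T$ for each triangle $T$. If $T$ has the vertices $i,j,k$, let $\Pi_T$ be the affine three-space spanned by $T$ and the $z_T$-direction, and put $G_T=\max\{0,-x_i,-x_j,-x_k\}$. Let $X_T\subset\Pi_T$ be the corner locus of $\max\{G_T,z_T\}$. It is a tropical hypersurface in the rational affine space $\Pi_T$. Hence $X=\bigcup_TX_T$ supports a two-dimensional tropical variety.

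The set $X_T$ consists of the graph of $G_T$ and of the vertical rays descending from that graph over the corner locus of $G_T$. So it deformation retracts onto the graph, and then onto $T$. Its intersection with $\{z_T=0\}$ consists of $T$ and three rays, such as $\{x_i=x_j<0\}$. On these rays $x_i,x_j,x_k$ are all nonzero, so the rays meet no other $\Pi_{T'}$. Therefore $X_T\cap X_{T'}=T\cap T'$ for $T\ne T'$. It follows that $X$ deformation retracts onto $Y$ and is contractible.

{\it Step 2}. By Theorem \ref{top}, it remains to exclude a free contraction $r_t$ of $X$. We use local homology, as in \cite{LM}. Let $y\in Y$ maximize the function \eqref{mu} on $Y$. Then $y$ is not the final point of the contraction, and $r_t(x)\ne y$ for all $x\in Y\setminus\{y\}$. So the inclusion of pairs
$$(Y,Y\setminus\{y\})\to(X,X\setminus\{y\})$$
is homotopic to a constant map, and induces zero on $H_2$. On the other hand, the induced map is the map on $H_1$ given by the inclusion of the link of $y$ in $Y$ into its link in $X$. These links are graphs, so the map is injective. The first link has no vertex of degree less than two, so it contains a cycle. This is a contradiction.
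\end{proof}

\begin{corollary}\label{mfd}
\begin{enumerate}
\item[(i)] A compact connected PL manifold carries a PL band with a nonempty center if and only if it is a PL ball.
\item[(ii)] A connected three-manifold without boundary carries a continuous band with a nonempty center if and only if it is homeomorphic to $\R^3$. In particular, the Whitehead manifold carries none.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{pl} and Whitehead's theorem that a collapsible PL manifold is a ball \cite[Chapter 3]{RS}.

For (ii), the space $\R^3$ carries $\oplus$. Conversely, let $X$ carry such a band, and embed $X$ as a closed subset of $\R^N$. By Theorem \ref{top}, $X$ is freely contractible. In the notation of \eqref{mu}, the function $\nu(x)=\mu(x)+\max_{z\in\Gamma(x)}|z|$ is continuous, proper, and strictly increasing along each arc $\Gamma(x)$ from $o$ to $x$. For large $c$, sliding along these arcs deformation retracts $X$ onto the compact set $\{\nu\le c\}$, and the moving points stay in $\{\nu\ge c\}$.

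Thus the complement of an open regular neighborhood of any compact subpolyhedron $Z\subset X$ deformation retracts onto a compact subset. Hence each component of $X\setminus Z$ has a finitely generated fundamental group. The contractible manifold $X$ is orientable, and it is irreducible by the Poincar\'e conjecture (Perelman's theorem). By Tucker's theorem \cite{Tu}, an open three-manifold with these properties is the interior of a compact manifold. That manifold is contractible, and hence a ball.
\end{proof}

\begin{remark}
In high dimensions, Theorems \ref{top} and \ref{pl} describe different classes. There are non-collapsible polyhedra homeomorphic to balls \cite{BCC}; they carry continuous semilattices, but no PL band with a nonempty center. We do not know whether every freely contractible polyhedron carries a continuous commutative band. Finally, by Theorem \ref{pl}, Zeeman's conjecture \cite{Ze} is equivalent to the statement that $P\times[0,1]$ carries a PL semilattice for every compact contractible two-dimensional polyhedron $P$.
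\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} K. Adiprasito and L. Funar, \emph{CAT(0) metrics on contractible manifolds}, arXiv:1512.06403.

\bibitem{AOS} F. Ardila, M. Owen, and S. Sullivant, \emph{Geodesics in CAT(0) cubical complexes}, Adv. in Appl. Math. \textbf{48} (2012), 142--163.

\bibitem{BCC} I. Berstein, M. Cohen, and R. Connelly, \emph{Contractible, non-collapsible products with cubes}, Topology \textbf{17} (1978), 183--187.

\bibitem{Br} D. R. Brown, \emph{Topological semilattices on the two-cell}, Pacific J. Math. \textbf{15} (1965), 35--46.

\bibitem{FGL} J. B. Fugate, G. R. Gordh, and L. Lum, \emph{Arc-smooth continua}, Trans. Amer. Math. Soc. \textbf{265} (1981), 545--561.

\bibitem{Go} A. Gorelov, \emph{Geometry of collapsing and free deformation retraction}, arXiv:2103.16464.

\bibitem{HR} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. \textbf{16} (1965), 665--670.

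\bibitem{Is} J. R. Isbell, \emph{Six theorems about injective metric spaces}, Comment. Math. Helv. \textbf{39} (1964), 65--76.

\bibitem{IS} Z. Izhakian and E. Shustin, \emph{Idempotent semigroups and tropical algebraic sets}, arXiv:math/0701559.

\bibitem{Ko} R. J. Koch, \emph{Arcs in partially ordered spaces}, Pacific J. Math. \textbf{9} (1959), 723--728.

\bibitem{KM} R. J. Koch and L. F. McAuley, \emph{Semigroups on continua ruled by arcs}, Fund. Math. \textbf{56} (1964), 1--8.

\bibitem{La} J. D. Lawson, \emph{Topological semilattices with small semilattices}, J. London Math. Soc. (2) \textbf{1} (1969), 719--724.

\bibitem{LM} J. D. Lawson and B. Madison, \emph{Peripherality in semigroups}, Semigroup Forum \textbf{1} (1970), 128--142.

\bibitem{LW} J. D. Lawson and W. Williams, \emph{Topological semilattices and their underlying spaces}, Semigroup Forum \textbf{1} (1970), 209--223.

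\bibitem{Mc} D. McLean, \emph{Idempotent semigroups}, Amer. Math. Monthly \textbf{61} (1954), 110--113.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Ta1} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. \textbf{29} (1977), 498--527.

\bibitem{Ta2} W. Taylor, \emph{Classification of finite-dimensional compact topological algebras, preliminary report}, arXiv:1402.3734.

\bibitem{Tu} T. W. Tucker, \emph{Non-compact 3-manifolds and the missing-boundary problem}, Topology \textbf{13} (1974), 267--273.

\bibitem{vdV} M. van de Vel, \emph{Collapsible polyhedra and median spaces}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2811--2818.

\bibitem{Wa} A. D. Wallace, \emph{The structure of topological semigroups}, Bull. Amer. Math. Soc. \textbf{61} (1955), 95--112.

\bibitem{Ze} E. C. Zeeman, \emph{On the dunce hat}, Topology \textbf{2} (1963), 341--358.

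\end{thebibliography}

\end{document}
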